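# A short proof of the small cancellation theorem over Burnside groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulon and Gruber proved that graphical C′(1/6) groups with bounded powers have infinite periodic quotients in which the defining graph survives, with a critical exponent independent of the presentation. We give a short proof that quotes no theorem about periodic groups. The small cancellation geometry comes from one Euler characteristic count, and the powers are killed by an induction that uses only graphs. The critical exponent obtained is cubic in the bound on powers.

## 1. Introduction

Let Γ be a graph labelled by a set $S$, and let $G=\langle S\mid \text{labels of closed paths in }\Gamma\rangle$. Write $G^n$ for the subgroup generated by all $n$-th powers. A *piece* is a word labelling two paths of Γ that are not related by a label-preserving automorphism. The condition $C'_n(1/6,p)$ has three parts.

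- **(C1)** Edges with the same initial vertex have different labels, and a piece read on a simple cycle γ has length less than $|\gamma|/6$.
- **(C2)** If $w$ is a nonempty cyclically reduced word and $w^p$ labels a path, then $w^n$ labels a closed path.
- **(C3)** No edge is a loop, and no closed path is labelled $st^{\pm1}$ with $s\ne t$ in $S$.

**Theorem.** *There is an absolute constant $C$ such that the following holds for all $p\ge1$ and all odd $n\ge Cp^3$. Let $|S|\ge2$, let Γ satisfy $C'_n(1/6,p)$, and suppose that Γ contains no Cayley graph of a finite group generated by $S$. Put $Q=G/G^n$.*

1. *$Q$ is infinite.*
2. *Every component of Γ embeds in $\mathrm{Cay}(Q,S)$, preserving labels.*
3. *If $S$ is finite and Γ is countable with finite components $\Gamma_i$, then Γ embeds and coarsely embeds in $\mathrm{Cay}(Q,S)$. Here distinct components are at distance $\operatorname{diam}\Gamma_i+\operatorname{diam}\Gamma_j+i+j$.*

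### Previous work

With an unspecified $n_p$ in place of $Cp^3$, this is the main theorem of Coulon and Gruber [CG, Theorem 2.4]. Theirs is the only proof I know. It has two halves.

The first studies the action of $G$ on a coned-off Cayley graph. It uses the Gruber–Sisto hyperbolicity theorem [GS], Strebel's classification of bigons, Gruber's analysis of powers, and a long case analysis of parallel geodesics. The second invokes Coulon's induction theorem for partially periodic quotients [C16], which rests on the Delzant–Gromov theory [DG, C14].

Related later results are Abbott and Hume's acylindricity theorem for other cone-offs [AH] and Coulon's treatment of even exponents [C18]. The case $\Gamma=\varnothing$ is the Novikov–Adian theorem, where far better exponents than ours are known; see for example [ART].

### What is new

- Sections 2 and 3 replace the first half, including its quoted ingredients, by one Euler count and its consequences.
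- Sections 4 and 5 prove the second half directly, from a two-line induction hypothesis. They need no hyperbolic cones, no Cartan–Hadamard theorem, and none of the invariants $A,\nu,e$ of [C16]. The Novikov–Adian theorem is not assumed.
- We obtain the bound $n_p\le Cp^3$.

The classical form of the theorem is deduced at the end. The separate variants over free products in [CG] are not treated.

We quote only the following: the basic diagram and embedding lemmas of graphical small cancellation, Greendlinger's lemma, Bowditch's hyperbolicity criterion, and the standard facts (H1)–(H4) of Section 4.

### Credit

The two-step plan is that of [CG]. So are the ideas of convex chains, two-piece crossings and counting occurrences of a word; what we need of them is proved here. Estimate (c) of Section 2 is familiar from systolic geometry [JS].

Killing powers of short elements and then rescaling is the scheme of [DG]. Windmills come from [DGO]; see also [CMM]. The cone-off argument follows [KR], and lifting by bending comes from [DHS, CM]; see also [ABMNR].

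## 2. One Euler count

Until Section 6 we use only (C1), (C2) and the oddness of $n$. Increasing $p$ weakens (C2), so assume $p\ge2$. For each letter absent from Γ, add a component consisting of one edge with that label. This changes neither $G$ nor the hypotheses.

Let $Z=\mathrm{Cay}(G,S)$. We use two standard consequences of (C1), from [Gr, Lemmas 4.1 and 2.13]; see also [GS, §2].

- Every label-preserving map from a component of Γ to $Z$ is injective. We call its image a *relator*.
- Every closed path in $Z$ bounds a *reduced* van Kampen diagram: each face is bounded by a simple cycle of a relator, and faces sharing an edge lie in different relators.

From now on a *piece* is a trivial path or a path lying in two different relators. Such paths obey the length bound in (C1). Hence **a closed path in a relator made of at most six pieces is null-homotopic**, since otherwise its reduction would contain a simple cycle made of at most six pieces.

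Let $R$ be the graph whose vertices are the relators, two being adjacent when they meet. It is connected. A *chain* is a sequence of relators in which consecutive terms meet. It is *geodesic* if it is a geodesic of $R$.

### The count

Let $\sigma_1\cdots\sigma_m$, with $m\ge2$, be a closed path in $Z$. Each $\sigma_j$ comes with a relator containing it, except that one $\sigma_j$ may be declared *free*. Every closed chain gives such a path.

Take a reduced diagram for it. If a face shares an edge with $\sigma_j$ and lies in the relator of $\sigma_j$, delete that edge and that face, rerouting $\sigma_j$ around the face. Repeat as long as possible.

Join the $m$ junctions of the $\sigma_j$ by rays to a new vertex ∞. This gives a connected graph in the sphere, whose regions are the faces and one *outer region* for each $\sigma_j$. Away from ∞, prune leaves, erase vertices of degree 2, and split vertices of degree greater than 3 using edges that represent trivial paths. Now every vertex except ∞ has degree 3. Regions meeting at such a vertex have intersecting relators.

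The degree of a region is its number of edges, counted with multiplicity. Give an outer region *curvature* $4-\deg$, and a face curvature $6-\deg$.

**(a)** *The total curvature is 6. If $m\ge3$ or there is a face, each outer region has curvature at most 2.*

The first claim is Euler's formula, since $2\#\text{edges}=3(\#\text{vertices}-1)+m$. For the second, an outer region has degree 1 only if the whole graph is a single loop at ∞.

**(b)** *Every edge of a face not shared with the free region is a piece. So a face not bordering the free region has curvature at most $-1$.*

This follows from reducedness and the rerouting.

**(c)** *Let consecutive outer regions $O_0,\dots,O_l$ carry a geodesic chain $A_0,\dots,A_l$. Suppose the free path, if any, misses $A_1,\dots,A_{l-1}$. Then $O_1,\dots,O_{l-1}$ have total curvature at most 1.*

Indeed, for $0<j<l$, list the $\deg O_j-2$ neighbours of $O_j$ between $O_{j-1}$ and $O_{j+1}$. Each list is nonempty because $A_{j-1}\cap A_{j+1}=\varnothing$. The last entry of one list is the first entry of the next. Together they give a chain from $A_0$ to $A_l$ with $1+\sum(\deg O_j-3)$ intermediate terms. This number is at least $l-1$, which is the claim.

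**Lemma 1.** *In a geodesic triangle or quadrilateral of $R$, among any 19 interior relators of a side, one meets a relator of another side. In particular, triangles in $R$ are 20-slim.*

*Proof.* Each corner has curvature at most 2 and each side at most 1. By (a) and (b), there are at most six faces. A relator meets at most three terms of a geodesic chain. So one of our 19 relators, say $A_j$, meets no face.

Suppose it also meets no relator of another side. The 1-cycle $\sum\sigma_i$ is the sum of the face boundaries, so it vanishes on $A_j$. The 1-chain $\sigma_j$ is therefore supported in $A_{j-1}\cup A_{j+1}$. This is impossible, since it runs from one of these disjoint subgraphs to the other. ∎

Call a path in $Z$ *taut* if it is reduced and no subpath is more than half of a simple cycle of a relator. Geodesics are taut.

**Lemma 2.** *A taut path with endpoints in the union of a geodesic chain lies in that union.*

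*Proof.* Otherwise some nontrivial taut path γ meets the union only at its endpoints. Pass to a shortest subchain $A_0,\dots,A_l$ containing both endpoints. Apply the count with γ free, and call its region $O$. There is a face, since otherwise γ would be the reduction of a path in the union.

For a face Π, let $e$ be the number of edges it shares with $O$. Let $s$ be the number of vertices of Π where two such edges meet. The third edge at such a vertex has $O$ on both sides. Hence
$$\deg O\ge2+\sum_\Pi(e+s).$$

We claim that $\deg\Pi+e+s\ge6$. For $e=0$ this follows from (b). For $e=1$, tautness forces at least four further edges, since these are pieces. For $e\ge2$, use $\deg\Pi\ge2e-s$.

So $O$ and the faces have total curvature at most 2, and $O_0,\dots,O_l$ must have total curvature at least 4. This is false for $l=0$. For $l\ge1$, minimality gives $\gamma\cap A_0\cap A_1=\varnothing$, so $\deg O_0\ge3$. Likewise $\deg O_l\ge3$. By (c) the total is at most 3. ∎

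Thus a taut path meets each relator, and the union of each geodesic chain, in an interval. In particular relators are convex. A nonempty intersection of two different relators is connected and contains no cycle, so it is a tree.

**Lemma 3.** *Let $(A_j)$ be a chain with consecutive terms distinct, in which $A_j$ is always the only relator meeting both $A_{j-1}$ and $A_{j+1}$. Then the chain is geodesic.*

*Proof.* The hypothesis implies $A_{j-1}\cap A_{j+1}=\varnothing$. Take a minimal non-geodesic subchain $A_0,\dots,A_l$ and close it by a geodesic chain. By minimality, each $A_j$ with $0<j<l$ occurs only once in the closed chain.

We have $\deg O_j\ge3$. If equality held, the third neighbour of $O_j$ would meet both $A_{j\pm1}$ and so would carry $A_j$. It would therefore be a face, sharing a nontrivial path with $\sigma_j$. Such faces were deleted. So these $O_j$ have curvature at most 0, and the total is at most $2+2+1<6$. ∎

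## 3. The action on $R$

For a group acting on a graph, write
$$\|g\|=\lim_{k\to\infty} d(x,g^kx)/k,\qquad U_r(x,y)=\{g: d(x,gx)\le r,\ d(y,gy)\le r\}.$$
In this section these refer to $R$.

**Lemma 4.** *If $g$ stabilizes a relator, then $g^n=1$. Otherwise $\|g\|\ge1/(p+1)$.*

*Proof.* Let $g\ne1$ stabilize $A$. All powers of the label of a path in $A$ from a vertex $v$ to $gv$ can be read in $A$. So can all powers of its cyclic reduction, and (C2) gives $g^n=1$.

Now suppose $g$ stabilizes no relator. After conjugating, $g$ is represented by a word $w$ that is shortest among words representing conjugates of $g$. Let λ be the $g$-invariant line through 1 labelled $\cdots www\cdots$. Its subpaths of length at most $|w|$ are geodesic.

No relator contains a subpath of λ of length $(p+1)|w|$. Otherwise, by (C2), λ would wind around a closed path in some relator $A$. This path also lies in $gA$ and is not a piece, so $gA=A$.

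Suppose λ is taut, and take a relator $A$ containing 1. By Lemma 2, the part of λ from 1 to $g^k$ is covered by $d(A,g^kA)+1$ intervals of length less than $(p+1)|w|$. The bound follows.

Otherwise a subpath $u$ of λ is more than half of a simple cycle of a relator $A$. Then $|u|>|w|$, so $u=u_-vu_+$ with $u_\pm\subset g^{\pm1}A$ and $v$ geodesic.

If a relator other than $A$ met both $g^{-1}A$ and $gA$, a geodesic chain of at most three terms, avoiding $A$, would join them. By Lemma 2 applied to $v$, the path $u$ would consist of three pieces, contradicting (C1). So Lemma 3 applies to $(g^jA)$, and $\|g\|=1$. ∎

Given a geodesic chain $(A_i)$, a *crossing* of $A_i$ is a reduced path in $A_i$ from $A_{i-1}$ to $A_{i+1}$ with no edge in either. By Lemma 2, a geodesic of $Z$ from $A_a$ to $A_b$ contains a crossing of each $A_i$ with $a<i<b$. It runs from the last vertex in $A_{i-1}$ to the first in $A_{i+1}$.

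A crossing is *short* if it consists of at most two pieces. **There is at most one short crossing of $A_i$.** Given two, μ and μ′, join their endpoints by reduced paths $\rho_\pm\subset A_i\cap A_{i\pm1}$. The resulting loop has at most six pieces, so the reduced paths $\rho_-\mu\rho_+$ and μ′ are equal. Hence $\rho_\pm$ are trivial.

**Lemma 5.** *Let $g\ne1$ stabilize $A_0$. Then $g$ stabilizes no other relator, and $d(A,gA)\ge d(A,A_0)-22$ for every relator $A$.*

*Proof.* Take a geodesic chain $A_0,\dots,A_l=A$ with $l\ge1$. We have $gA_1\ne A_1$. Otherwise $g$, having odd order, would fix a vertex of the tree $A_0\cap A_1$, whereas $G$ acts freely on $Z$.

Suppose $z\in A_i\cap gA_j$ with $i,j\ge2$. A geodesic from $A_0$ to $z$ lies in both chains. Its crossings of $A_1$ and of $gA_1$ both start at its last vertex $s$ in $A_0$. The first is covered by $gA_1\cup gA_2$, so it is short. Symmetrically, so is the second. By uniqueness $gs=s$, a contradiction.

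Thus $A_i\cap gA_j=\varnothing$ for $i,j\ge2$, which proves the first claim. If $l\ge22$, Lemma 1 now shows that one of $A_3,\dots,A_{21}$ meets a relator of $[A,gA]$. This gives the second claim. ∎

**Lemma 6.** *For each integer $r\ge1$ there is $C_r$, depending only on $r$, such that $|U_r(x,y)|\le C_rp$ whenever $d(x,y)\ge10r+100$.*

*Proof.* Let $(A_i)$ be a geodesic chain from $x$ to $y$, with $A_0$ in the middle, and put $\omega=r+7$. Let $g\in U_r(x,y)$. If $A_i$ meets $gA_j$, then $|i-j|\le r+1$.

For given $i,j$ with $|i|\le\omega$, at most one such $g$ satisfies $gA_j=A_i$, by Lemma 5. This accounts for a number of elements bounded in terms of $r$. So assume that no $A_i$ with $|i|\le\omega$ belongs to the chain $(gA_j)$.

*Claim. Suppose a geodesic π lies in both chains and crosses $A_i$ and $A_{i+1}$, neither of which belongs to $(gA_j)$. Then one of these two crossings is short. The same holds with the chains exchanged.*

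Otherwise each crossing needs three consecutive terms of $(gA_j)$ to cover it. The middle term meets π only in the interior of that crossing, so it is not in the other triple. Hence five different terms meet $A_i\cup A_{i+1}$. But any two such terms are at distance at most 3. This proves the claim.

Let $z_i$ be the initial vertex of the short crossing of $A_i$, when it exists. Well-order $S^{\pm1}$, and let $\pi_{ij}$ be the lexicographically least geodesic from $z_i$ to $z_j$. Translates and subpaths of least geodesics are least geodesics.

By Lemma 1, the two chains meet both before $A_{-\omega}$ and after $A_\omega$. By Lemma 2, a geodesic between these meeting points lies in both. By the claim, it contains $z_a$ and $z_b$ for some $a\in\{-\omega,1-\omega\}$ and $b\in\{\omega-1,\omega\}$.

Then $\pi_{ab}$ lies in both chains. By the claim again, it contains $gz_c$ and then $gz_d$, for some $c\in\{0,1\}$ and $d\in\{3,4\}$. So $g\pi_{cd}$ is a subpath of $\pi_{ab}$.

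Fix one of the 16 quadruples $(a,b,c,d)$ and put $\theta=\pi_{cd}$. The path θ is covered by four relators. It lies in no single relator, since it joins $A_{c-1}$ to $A_d$. The element $g$ is determined by the initial vertex of $g\theta$.

Cover $\pi_{ab}$ by at most $2\omega+1$ intervals, each in a relator. A translate of θ starting in one of these intervals must run past its end. If more than $4(p+1)$ translates start in the same interval, two of them start at most $|\theta|/(4(p+1))$ apart. The label of θ then has a period $w$ of at most that length, and $w^p$ is read in one of the four relators. By (C2), all powers of $w$ can be read in Γ. So θ lies in a relator, a contradiction.

There remain at most $16(2\omega+1)\cdot4(p+1)$ possibilities for $g$. ∎

## 4. Tame actions

Points of graphs will always be vertices, and δ-*hyperbolic* means connected with δ-slim triangles. Fix an absolute integer $\delta\ge20$ for which the following criterion holds.

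**Bowditch's criterion** [Bo, Proposition 3.1]. *Suppose each pair $u,v$ in a connected graph lies in a connected subgraph $P(u,v)$. Suppose $P(u,v)$ always lies in the 4-neighbourhood of $P(u,w)\cup P(w,v)$, and has diameter at most 4 when $d(u,v)\le1$. Then the graph is δ-hyperbolic, and $P(u,v)$ is within Hausdorff distance δ of every geodesic $[u,v]$.*

The notation $O(\cdot)$ hides only absolute constants. Fix an absolute integer ε exceeding the finitely many $O(1)$ terms with which it is compared below. None of those terms depends on ε.

We use the following standard facts about a δ-hyperbolic graph $X$. For (H1)–(H3), see [CDP] or the preliminary sections of [C14, C16].

- **(H1)** If an isometry $g$ moves $x$ and $y$ by at most $r$, it moves each point of $[x,y]$ by at most $r+O(1)$. Also $d(x,g^2x)-d(x,gx)-O(1)\le\|g\|\le d(x,gx)$.
- **(H2)** If $g$ is *loxodromic*, meaning $\|g\|>0$, it has an *axis* $\alpha:\mathbb R\to X$ with $g\alpha(t)=\alpha(t+\|g\|)$ and $d(\alpha(s),\alpha(t))=|s-t|+O(1)$. Intervals of α are $O(1)$-close to geodesics, and axes with the same ends are $O(1)$-close. An isometry $h$ fixing both ends moves each point of α by $\|h\|+O(1)$.
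- **(H3)** Let $\alpha(\pi(x))$ be a point of an axis nearest to $x$, and put $\ell=|\pi(x)-\pi(y)|$. Then $\ell\le d(x,y)+O(1)$. If $\ell\ge\kappa$, an absolute constant, then $[x,y]$ passes within κ of both nearest points, and $d(x,y)=d(x,\alpha)+\ell+d(y,\alpha)+O(1)$. Conversely, a subsegment of $[x,y]$ within $O(1)$ of α has length at most $\ell+O(1)$.
- **(H4)** Suppose $|U_\varepsilon(x,y)|$ is uniformly bounded for $d(x,y)$ large. Then, for each loxodromic $g$, the stabilizer $E(g)$ of its pair of ends is virtually cyclic [DGO, Proposition 5.31 and Lemma 6.5].

Our one parameter is an integer $L\ge L_0$, where $L_0$ is an absolute constant, large compared with ε. Put
$$B=5\delta L,\qquad \tau=1/(4B).$$

**Definition.** An action on a δ-hyperbolic graph is *tame* if:

- **(T1)** every element satisfies $g^n=1$ or $\|g\|\ge\tau$;
- **(T2)** whenever $d(x,y)\ge L$, the set $U_\varepsilon(x,y)$ generates a trivial or infinite cyclic group.

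**Lemma 7.** *Assume (T1). Assume also that, for $d(x,y)$ large, the sets $U_\varepsilon(x,y)$ have bounded size and contain no nontrivial torsion element. Then $E(g)$ is infinite cyclic for every loxodromic $g$. This applies in particular to tame actions.*

*Proof.* A torsion element of $E(g)$ has odd order, so it fixes both ends. By (H2) it moves the whole axis by at most ε, so it is trivial. By (H4), $E(g)$ is torsion-free and virtually cyclic, hence cyclic. For tame actions, $|U_\varepsilon(x,y)|\le2\varepsilon/\tau+1$. ∎

Consequently, distinct subgroups $E(g)$ intersect trivially, each is its own normalizer, and $E(g)$ contains the centralizer of every nontrivial power of $g$.

**Proposition 8.** *For some $L=O(p)$ depending only on $p$, the action of $G$ on $R$ is tame.*

*Proof.* The graph is δ-hyperbolic by Lemma 1, and Lemma 4 gives (T1) if $L\ge p$. By Lemmas 4 and 5, $U_\varepsilon(x,y)$ contains no nontrivial torsion element once $d(x,y)>2\varepsilon+44$. With Lemma 6, this shows that Lemma 7 applies.

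Put $m=\lceil C_{2\varepsilon}p\rceil$ and take $L\ge2m\varepsilon+6\delta+20\varepsilon+100$. Let $d(x,y)\ge L$ and $g,h\in U_\varepsilon(x,y)$ with $h\ne1$. Let $x',y'\in[x,y]$ be at distance $m\varepsilon+3\delta$ from the two ends.

For $0\le i\le m$, the points $h^{-i}x'$ and $h^{-i}y'$ lie within $2\delta$ of $[x,y]$. By (H1), $h^igh^{-i}\in U_{2\varepsilon}(x',y')$. By Lemma 6, two of these elements coincide. So $g$ commutes with a nontrivial power of $h$, and $g\in E(h)$. This proves (T2). ∎

## 5. The inductive step

In this section $G$ is any group.

**Proposition 9.** *Let $n\ge80LB^2$ be odd, and let $G$ act tamely on $X$. There are a quotient $\bar G=G/N$ acting tamely on a graph $\bar X$, and an equivariant map $x\mapsto\bar x$, such that:*

- *(i) $N\subset G^n$, and $g^n\in N$ whenever $\|g\|\le1$;*
- *(ii) $d(\bar x,\bar y)\le\lceil d(x,y)/L\rceil$;*
- *(iii) every nontrivial element of $N$ moves every vertex of $X$ by more than $L$;*
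- *(iv) if $G$ is infinite and not cyclic, then so is $\bar G$.*

### 5.1 The cone-off and its angles

Introduce an *apex* $c$ for each subgroup $E_c=E(g)$ with $0<\|g\|\le1$. The group $G$ acts on apices by conjugation, and the stabilizer of $c$ is $E_c$. Choose equivariantly a generator $h_c$ of $E_c$ and the image $Y_c$ of an axis of $h_c$. Put
$$N_c=\langle h_c^n\rangle,\qquad N=\langle N_c : c\text{ an apex}\rangle,\qquad \Theta_c=n\|h_c\|\ge20LB.$$

Form $\dot X$ by joining any two vertices of $X$ at distance at most $L$, and joining each apex $c$ to all of $Y_c$. Write $\dot d$ for its metric, and put $\bar X=\dot X/N$. Properties (i) and (ii) are immediate.

For $x\in X$ put $Y_x=\{x\}$. Let $P(u,v)$ be spanned by $u$, $v$ and all $X$-geodesics from $Y_u$ to $Y_v$. These subgraphs satisfy Bowditch's criterion, because $L$ exceeds δ and the quasiconvexity constant of axes. So **$\dot X$ is δ-hyperbolic**. Moreover, each $X$-geodesic is within Hausdorff $\dot d$-distance $\delta+1$ of any $\dot X$-geodesic with the same endpoints.

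For one apex $c$ in each orbit, let $\pi_c$ be the projection parameter on its axis, as in (H3). For an apex $e\ne c$, let $\pi_c(e)$ be the value of $\pi_c$ at some point of $Y_e$. Since $E_c$ acts freely on the vertices of $\dot X\setminus\{c\}$, we can arrange that $\pi_c(h_cu)=\pi_c(u)+\|h_c\|$. Define the *angle*
$$\angle_c(u,v)=\pi_c(v)-\pi_c(u),$$
and transport it to the other apices by $G$. Angles are $G$-invariant, and $\angle_c(u,v)+\angle_c(v,w)=\angle_c(u,w)$. Replacing $v$ by $h_c^nv$ adds $\Theta_c$.

For $e\ne c$ we have
$$|\angle_c(u,v)|\le L+O(1)\qquad(u,v\in Y_e\cup\{e\}).\tag{1}$$
Otherwise (H3) gives two points at distance at least $L$, both within $O(1)$ of $Y_c$ and of $Y_e$. Both $h_c$ and $h_e$ move them by at most ε, so (T2) forces $E_c=E_e$.

**Lemma 10.**

*(a) If an $\dot X$-geodesic $[u,v]$ avoids the apex $c$, then $|\angle_c(u,v)|\le B$.*

*(b) Let $v_0,\dots,v_{m+1}$ have consecutive terms distinct. Suppose $v_1,\dots,v_m$ are apices with $|\angle_{v_i}(v_{i-1},v_{i+1})|>3B$. Then any concatenation of geodesics $[v_i,v_{i+1}]$ is geodesic.*

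*Proof.* (a) By (1) and (H3), each edge avoiding $c$ subtends an angle of size at most $2L$. Remove a subsegment of at most $2\delta+6$ edges so that the remaining parts, at most two, stay more than $\delta+2$ from $c$. For such a part $[a,b]$, the subgraph $P(a,b)$ stays more than 2 from $c$. Its $X$-geodesics therefore stay more than $L$ from $Y_c$, and $|\angle_c(a,b)|<\kappa$. The total is at most $B$.

(b) Suppose the concatenation up to $v_i$ is geodesic. By (a), $|\angle_{v_i}(v_0,v_{i-1})|\le B$, so $|\angle_{v_i}(v_0,v_{i+1})|>B$. By (a) again, every geodesic $[v_0,v_{i+1}]$ passes through $v_i$. ∎

We will often use the following consequence of (a). If a geodesic passes through $c$, then moving the two arguments of $\angle_c$ along it, without reaching $c$, changes the angle by at most $2B$.

### 5.2 Shortening elements of $N$

**Lemma 11.** *Fix $o\in X$. There is a complexity function on $N$, with well-ordered values, with the following property. For each $g\in N\setminus\{1\}$ there are an apex $c$ and $r\in N_c$ such that $rg$ is simpler than $g$ and*
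$$|\angle_c(o,go)|\ge\Theta_c-6B.$$

*Proof.* Let $K\ge1$ be an absolute integer, specified below. A *windmill* consists of a $K$-quasiconvex set $W\subset X$ and a set $\mathcal A$ of apices such that:

- both are invariant under $N_{\mathcal A}=\langle N_c:c\in\mathcal A\rangle$;
- $Y_c\subset W$ for $c\in\mathcal A$;
- $|\angle_e(x,y)|\le3B$ for $e\notin\mathcal A$ and $x,y\in W$.

We show how to enlarge a windmill. The $K$-neighbourhood $V$ of $W$ is $2\delta$-quasiconvex. Put
$$\mathcal A^+=\{c:d(Y_c,V)\le\kappa+2\delta\},\qquad W^+=V\cup\bigcup_{c\in\mathcal A^+}Y_c.$$
Both are $N_{\mathcal A}$-invariant, and $W^+$ is quasiconvex with a constant independent of $K$.

Let $e$ be an apex. Let each of $u,v$ lie in $V$, or in $Y_c\cup\{c\}$ for some $c\in\mathcal A^+\setminus\{e\}$. By (1) and (H3),
$$|\angle_e(u,v)|\le
\begin{cases}
2L+O(1)\le B & \text{if } e\notin\mathcal A^+,\\
3B+2K+2L+O(1)\le4B & \text{if } e\in\mathcal A^+\setminus\mathcal A.
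\end{cases}\tag{2}$$

Put $N'=N_{\mathcal A^+}$, $W'=N'W^+$ and $\mathcal A'=N'\mathcal A^+$. We check that $(W',\mathcal A')$ is a windmill. The first two conditions are clear.

Pushing elements of $N_{\mathcal A}$ to the right, we can write each element of $N'$ as
$$r_1\cdots r_mg_0,\qquad g_0\in N_{\mathcal A},\quad 1\ne r_i\in N_{c_i},\quad c_i\in\mathcal A^+\setminus\mathcal A,\quad c_i\ne c_{i+1}.\tag{3}$$
So, up to translation by $N'$, any two points of $W'$ have the form $x$ and $y=r_1\cdots r_my_0$, with $x,y_0\in W^+$. Choose such a form with $m$ minimal. If $m\ge1$, then $x\notin Y_{c_1}$ and $y_0\notin Y_{c_m}$.

Put $v_0=x$, $v_i=r_1\cdots r_{i-1}c_i$ and $v_{m+1}=y$. With $c_0=x$ and $c_{m+1}=y_0$, estimate (2) gives
$$|\angle_{v_i}(v_{i-1},v_{i+1})|=|\angle_{c_i}(c_{i-1},r_ic_{i+1})|\ge\Theta_{c_i}-4B.$$
By Lemma 10, the $v_i$ lie in order on a geodesic, and
$$|\angle_{v_i}(x,y)|\ge\Theta_{c_i}-6B.\tag{4}$$

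Consecutive $v_i$ lie in a common $N'$-translate of $W^+\cup\mathcal A^+$. An apex $e\notin\mathcal A'$ lies on at most one segment $[v_i,v_{i+1}]$. Hence (2) and Lemma 10(a) give $|\angle_e(x,y)|\le3B$.

By (4), any $X$-geodesic $[x,y]$ passes within κ of each $Y_{v_i}$. It is therefore covered by subsegments whose two endpoints are within κ of a common $N'$-translate of $W^+$. So $W'$ is quasiconvex with an absolute constant independent of $K$. Take $K$ to be at least this constant. Then $(W',\mathcal A')$ is a windmill.

Start with $(\{o\},\varnothing)$ and iterate. The sets $W$ exhaust $X$, so the groups $N_{\mathcal A}$ exhaust $N$. The complexity of $g$ is the pair consisting of the first stage at which it appears and the least $m$ in (3) at that stage, ordered lexicographically. Since $o$ and $g_0o$ lie in $V$, the proof of (4) applies to $x=o$ and $y=go$. Take $c=c_1$ and $r=r_1^{-1}$. ∎

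Property (iii) follows from Lemma 11 and (H3).

### 5.3 The quotient graph

To *bend* a path of $\dot X$ at an apex $c$ on it, apply some $r\in N_c$ to the part after $c$. This changes neither its length nor its image in $\bar X$.

**The graph $\bar X$ is δ-hyperbolic.** Lift a geodesic triangle, starting at a non-apex vertex, to a path from $o$ to $go$ with $g\in N$ simplest. This path consists of at most four geodesics. If $g\ne1$, the apex given by Lemma 11 sees an angle larger than $4B$, so it lies on the path. Bending there simplifies $g$. Hence $g=1$, and the triangle is the image of a geodesic triangle of $\dot X$.

**Small angles preserve distance.** For $x,y\in X$,
$$|\angle_c(x,y)|<\Theta_c-7B\ \text{ for all }c\quad\Longrightarrow\quad d(\bar x,\bar y)=\dot d(x,y).\tag{5}$$
Indeed, lift $[\bar x,\bar y]$ to a geodesic $[x,gy]$, with $g\in N$ simplest for the base point $y$. If $g\ne1$, the apex given by Lemma 11 has $|\angle_c(x,gy)|>B$, and we can bend again.

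**Proof of (iv).** If there is no apex, then $\bar G=G$. If there is exactly one, then $G=E_c$ is cyclic. Otherwise take two apices $c,e$ at minimal distance, so that a geodesic $[c,e]$ contains no other apex. Choose $a\in E_c$ and $b\in E_e$ with $\|a\|,\|b\|\in(3B,4B]$.

By Lemma 10, the translates of $[c,e]$ joining $e,c,ae,abc,abae,\dots$ form a geodesic ray. Its non-apex vertices subtend angles of size at most $6B$ at every apex. By (5), the image of $ab$ has unbounded orbits, so $\bar G$ is infinite. By (iii), the image of $h_c$ is a nontrivial torsion element, so $\bar G$ is not cyclic.

### 5.4 Verification of (T1)

**Lemma 12.** *Let $g$ be loxodromic on $X$, with axis α, and suppose $g$ fixes no apex. If $\|\bar g\|<\tau$, then there is an apex $c$ such that an interval of α of length $\Theta_c-8B$ stays within $O(1)$ of $Y_c$, and $\|g\|\ge\Theta_c-9B$.*

*Proof.* Suppose two points of α subtend an angle of size $\ell\ge\kappa$ at $c$. By (H3), an interval of α of length $\ell-O(1)$ stays within $O(1)$ of $Y_c$. Its translate by $g$ stays near $Y_{gc}$, and $gc\ne c$. By (1), the two intervals overlap in length at most $L+O(1)$. Hence $\ell\le\|g\|+2L$.

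If some such ℓ is at least $\Theta_c-7B$, we are done. Otherwise (5) applies to $x=\alpha(0)$ and $y=g^kx$.

On an $\dot X$-geodesic $[x,y]$, the two neighbours of an apex are at $X$-distance at most $\|g\|+2L+2B+O(1)\le\|g\|+3B$. Thus
$$k\|g\|\le d(x,y)\le(\|g\|+3B)\,d(\bar x,\bar g^k\bar x).$$
Since $g$ fixes no apex, $\|g\|>1$. So $\|\bar g\|\ge1/(1+3B)\ge\tau$, a contradiction. ∎

Suppose now that $\bar g^n\ne1$ and $\|\bar g\|<\tau$. Every preimage of $\bar g$ is loxodromic on $X$ and fixes no apex. Choose a preimage $g$ with $\|g\|$ within 1 of the infimum.

Take $x=\alpha(s)$ and $z=\alpha(s+\Theta_c-9B)$ in the interval given by Lemma 12. One of $r=h_c^{\pm n}$ satisfies $d(x,rz)\le9B+O(1)$. Then
$$\|rg\|\le d(x,rz)+d(z,gx)\le\|g\|-\Theta_c+19B<\|g\|-1.$$
This contradiction proves (T1).

### 5.5 Verification of (T2)

Take two points of $\bar X$ at distance at least $L$. A geodesic between them has a subsegment $[\bar x,\bar y]$ with non-apex endpoints and length between $L-2$ and $L$. By (H1), it suffices to show that $U_{2\varepsilon}(\bar x,\bar y)$ generates a trivial or infinite cyclic group.

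**Step 1: choose a lift.** Lift the subsegment to a geodesic $[x,y]$ of $\dot X$. At each apex $c$ on it, divide the angle between the two neighbours by $\Theta_c$. Bending changes these numbers independently by arbitrary integers.

Together with 0, they give at most $L$ points of $\mathbb R/\mathbb Z$, which leave a gap of length at least $1/L$. So we may assume that they all lie in an interval $I$ of length $1-1/L$ containing 0. By Lemma 10(a),
$$\angle_c(x,y)\in\Theta_cI+[-2B,2B]\qquad\text{for every apex }c.\tag{6}$$
Let $U$ be the set $U_{2\varepsilon}(x,y)$ for the action on $\dot X$.

**Step 2: $U$ maps onto $U_{2\varepsilon}(\bar x,\bar y)$.** Given $\bar g$ in the latter set, choose a preimage $g$ and $k\in N$ with
$$\dot d(x,gx)\le2\varepsilon,\qquad \dot d(gy,ky)\le2\varepsilon.$$
Take $k$ simplest for the base point $y$. Suppose $k\ne1$, and take $c,r$ from Lemma 11.

If $c\in[x,gx]$, the pair $(rg,rk)$ is a simpler choice. If $c\in[gy,ky]$, so is $(g,rk)$. Otherwise consider
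$$\angle_c(y,ky)=\big(\angle_{g^{-1}c}(x,y)-\angle_c(x,y)\big)+\angle_c(x,gx)+\angle_c(gy,ky).$$
By (6), its size is at most $(1-1/L)\Theta_c+6B\le\Theta_c-14B$. This contradicts Lemma 11. So $k=1$ and $g\in U$.

**Step 3: $U$ generates a trivial or infinite cyclic group.** Let γ be an $X$-geodesic from $x$ to $y$. Let $J$ be a subsegment whose endpoints are at $\dot d$-distance $\lfloor L/3\rfloor$ from $x$ and $y$ respectively. These endpoints are at $\dot d$-distance at least $L/3-2$ from each other, so the $X$-length $|J|$ is at least $L^2/4$. Let $J'$ be the middle half of $J$.

Let $g\in U$. Recall that $X$-geodesics follow $\dot X$-geodesics. In the metric $\dot d$, therefore, $g$ moves each point of γ by at most $3\varepsilon$. Likewise the $X$-geodesics $[x,gx]$ and $[y,gy]$ stay within $3\varepsilon$ of $x$ and $y$, and so are far from $gJ$.

By slimness in $X$, the segment $gJ$ runs within $2\delta$ of γ, in the same direction. So there is an integer $t=t_g$ with
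$$d(g\gamma(s),\gamma(s+t))\le10\delta\qquad\text{for all }\gamma(s)\in J.\tag{7}$$

Each segment $[\gamma(s),\gamma(s+t)]$ has $\dot d$-diameter at most $4\varepsilon$. Since $L$ is large, 100 such segments cannot cover $J$. Hence $|t|\le|J|/100$. By (H1) and (7), $\|g\|=|t|+O(1)$.

If $g$ has finite order, it therefore moves both ends of $J'$ by at most ε in $X$, and (T2) gives $g=1$. So all nontrivial elements of $U$ are loxodromic on $X$.

Let $g,h\in U$ and $u=[g,h]$. The shifts in (7) cancel in each of $u$, $gug^{-1}$ and $huh^{-1}$. These elements thus move the ends of $J'$ by at most $60\delta\le\varepsilon$. If $u\ne1$, then (T2) puts them in one infinite cyclic group. Then $g$ and $h$ lie in the cyclic group $E(u)$, so $u=1$ after all.

Thus the elements of $U$ commute, and $U\subset E(g)$ for any $g\in U\setminus\{1\}$.

**Step 4: this group survives.** It remains to show that such a $g$ has an image of infinite order. Let α be its axis.

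By (7), each $z\in J$ satisfies $d(z,gz)\le\|g\|+O(1)$. For $i=\lceil\kappa/\tau\rceil=O(L)$, this gives $d(z,g^iz)\le i\|g\|+O(L)$. By (H3), $z$ is within $O(L)$ of α. Since $|J|\ge L^2/4$, slimness puts $J'$ within $O(1)$ of α.

The element $g$ fixes no apex $c$. Otherwise $J$ would lie within $O(L)$ of $Y_c$, and would have $\dot d$-diameter $O(1)$.

Suppose $\bar g$ has finite order. The interval given by Lemma 12 has length $\Theta_c-8B\le\|g\|+B$. Since $|J'|\ge2\|g\|+2B$, a power of $g$ moves this interval alongside $J'$. By (H3), some translate $c'$ of $c$ then has $|\angle_{c'}(x,y)|\ge\Theta_c-9B$. But (6) bounds this angle by $\Theta_c-18B$.

This proves (T2), and with it Proposition 9. ∎

## 6. Proof of the theorem

Return to the group $G$ defined by Γ. Take $L=O(p)$ from Proposition 8, and let $n$ be odd with $n\ge80LB^2=O(p^3)$. Iterating Proposition 9 gives quotients
$$G=G_0\to G_1\to G_2\to\cdots$$
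acting tamely on graphs $R=X_0,X_1,X_2,\dots$. Let $o\in R$ be a relator containing 1, and follow its images.

By (ii), each element eventually moves $o$ by at most 1. By (i), the direct limit is therefore $Q=G/G^n$. By (ii) and (iii), every nontrivial $g$ with $d(o,go)\le L$ survives in $Q$.

Let $T\subset G$ be the set of elements represented by labels of paths in Γ. If $g\in T$, then 1 and $g$ lie in a common relator, so $d(o,go)\le2$. Hence **$T$ injects into $Q$**. This proves part 2.

**If $G$ is infinite and not cyclic, then $Q$ is infinite.** If $S$ has infinite image in $G$, this follows from the injectivity of $T$. Otherwise $G$ is finitely generated. If $Q$ were finite, then $G^n$ would be finitely generated, so some $G_k$ would equal $Q$. This contradicts (iv).

For part 1, two cases remain to be excluded.

*Suppose $G$ is finite.* By Lemmas 4 and 5, each nontrivial element stabilizes exactly one relator. An orbit of relators with stabilizer $H\ne1$ accounts for $|G|-[G:H]\ge|G|/2$ of the $|G|-1$ nontrivial elements. If $G\ne1$, there is therefore exactly one such orbit, and $H=G$. In all cases some relator contains every vertex of $Z$. By (C3) every edge is taut, so Lemma 2 shows that this relator is $Z$. This contradicts the hypothesis on Γ.

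*Suppose $G\cong\mathbb Z$.* Relators then have trivial stabilizers. So a simple cycle of a relator that uses a letter twice contains a nontrivial piece, and has length at least 7. With (C3), all simple cycles of relators have length at least 3.

Take a reduced diagram for $sts^{-1}t^{-1}$, where $s\ne t$ are in $S$. In a disc component with several faces, every face has length at least 7. By Greendlinger's lemma [LS, Chapter V], one of these faces consists of an exterior arc and at most three interior arcs. The exterior arc is then a non-closed path of length at least 4, which is impossible on a boundary of length at most 4.

So every disc component is a single face, and the diagram is one face of length 4. That face uses $s$ twice, a contradiction. This proves part 1.

For part 3, the graph $\mathrm{Cay}(Q,S)$ is infinite and locally finite. Using part 2, choose an embedding $f$ of Γ with $d(f\Gamma_i,f\Gamma_j)>i+j$ for $i\ne j$. For each $r$, only finitely many pairs from different components are within distance $r$ in either metric.

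On each component, $f$ is 1-Lipschitz. For $x,y$ in the same component, convexity of relators gives $d_\Gamma(x,y)=|g|_S$, where $g$ is the unique element of $T$ mapping to $f(x)^{-1}f(y)$. Balls in $Q$ are finite, so a bound on $d(fx,fy)$ bounds $d_\Gamma(x,y)$. Thus $f$ is a coarse embedding. ∎

**Corollary (the classical form in [CG]).** *Let $G$ be a non-cyclic group with a classical C′(1/6) presentation. Suppose no defining word is a proper power or contains a $p$-th power. Then $G/G^n$ is infinite for all odd $n\ge C(2p+2)^3$.*

*Proof.* Let Γ be the disjoint union of the cycles labelled by the defining words. It satisfies (C1).

Suppose $w^{2p+2}$ is read on the cycle of $r$. If $(2p+1)|w|<|r|$, then $r^{\pm1}$ contains $w^p$, which is excluded. Otherwise the word read has periods $|w|$ and $|r|$ and length at least their sum. By the Fine–Wilf periodicity lemma, it has period $\gcd(|w|,|r|)$. Since $r$ is not a proper power, $|r|$ divides $|w|$, so $w$ labels a closed path. Thus (C2) holds with $2p+2$.

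The cycles have no nontrivial label-preserving automorphisms, so $G$ is torsion-free by Lemma 4. Being non-cyclic, it is infinite. The argument above for infinite non-cyclic groups did not use (C3), so it applies. ∎
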